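# Sharp absolute continuity of spectral shift under the Kreiss resolvent condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Malamud, Neidhardt and Peller proved that two contractions with trace class difference have an integrable spectral shift function. We show that it suffices for one operator to be similar to a contraction and for the other to satisfy the Kreiss resolvent condition, for instance to be power bounded. We also find the optimal modulus of absolute continuity of the spectral shift in terms of the singular values of the difference. No weaker bound on the growth of the resolvent suffices. Finally, we answer a question of Malamud, Neidhardt and Peller on intermediate contractions.

## 1. Introduction

Hilbert spaces are complex and separable, and $m$ is normalized Lebesgue measure on $\mathbb T=\partial\mathbb D$. Let $K=T_1-T_0$ belong to the trace class $S_1$, with singular values $s_1(K)\ge s_2(K)\ge\cdots$. A *spectral shift function* (SSF) for $(T_0,T_1)$ is a function $\xi\in L^1(\mathbb T)$ such that
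$$\operatorname{tr}\big(f(T_1)-f(T_0)\big)=\int_{\mathbb T}f'(\zeta)\,\xi(\zeta)\,d\zeta \tag{1}$$
for all polynomials $f$. It is unique modulo $H^1$. If both spectra lie in $\overline{\mathbb D}$, then (1) extends by Taylor expansion to all $f$ holomorphic near $\overline{\mathbb D}$.

### Known results

Krein treated unitary pairs. Malamud, Neidhardt and Peller ([MNP1]; [MNP2, Theorem 4.3]) proved that every pair of **contractions** with trace class difference has an SSF. They also proved (1) for the whole class $\mathrm{OL}_A$ of operator Lipschitz functions in the disc algebra, which is the largest possible class.

A real-valued SSF need not exist [MNP1]. For contractions it does exist in the following cases:

- $K$ has finite rank [MN];
- $\sum s_j(K)\log(1+1/s_j(K))<\infty$ (Adamyan–Neidhardt [AN], in the form quoted in [MNP3]);
- suitable conditions on the defect operators hold ([CS], and most recently [MNP3]).

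For self-adjoint pairs, optimal bounds on Krein's function in terms of singular values are due to Hundertmark and Simon [HS].

The proof in [MNP2] uses unitary dilations along the segment $T_0+tK$. It breaks down even when $T_1$ is similar to a contraction. For example, the midpoint of $\begin{pmatrix}0&1\\0&0\end{pmatrix}$ and $\begin{pmatrix}0&0\\9&0\end{pmatrix}$ has eigenvalues $\pm3/2$.

### New results

An operator $T$ is a *Kreiss operator* if its spectrum lies in $\overline{\mathbb D}$ and
$$\kappa(T)=\sup_{z\in\mathbb D}\,(1-|z|)\,\|(I-zT)^{-1}\|<\infty .$$
Operators similar to contractions are polynomially bounded, polynomially bounded operators are power bounded, and power bounded operators are Kreiss. Put
$$\omega_K(t)=\sum_{j\ge1}\min\{s_j(K),t\}.$$

**Theorem A.** *Let $ST_0S^{-1}$ be a contraction, and put $\gamma=\|S\|\|S^{-1}\|$. Let $T_1$ be a Kreiss operator with $K=T_1-T_0\in S_1$. Then $(T_0,T_1)$ has an SSF $\xi$ such that, for every Borel set $E\subset\mathbb T$,*
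$$\int_E|\xi|\,dm\le \Lambda_0\,\omega_K(m(E)),\qquad \Lambda_0=c_0\,\gamma\log\big(2\gamma\kappa(T_1)\big), \tag{2}$$
*where $c_0$ is an absolute constant. If $T_1$ is polynomially bounded, then $f(T_1)-f(T_0)\in S_1$ and (1) holds for every $f\in\mathrm{OL}_A$.*

This contains the theorem of [MNP1, MNP2], and the proof does not use that theorem. To my knowledge, existence is new even for power bounded $T_1$, and estimate (2) is new even for two contractions.

**Corollary B.** *For every increasing convex $\Phi$ with $\Phi(0)=0$, this $\xi$ satisfies*
$$\int\Phi(|\xi|/\Lambda_0)\,dm\le\sum_j\big(\Phi(j)-\Phi(j-1)\big)s_j(K).$$
*In particular, for $1\le p<\infty$, we have $\xi\in L^p$ if $\sum j^{p-1}s_j(K)<\infty$. If $\sum s_j(K)\log(1+j)<\infty$, then $\xi\in L\log L$ and the pair has a real-valued SSF.*

**Theorem C (sharpness).**

1. *For every nonincreasing summable sequence $(s_j)$ in $[0,1]$ there are contractions with $s_j(K)=s_j$ such that every SSF satisfies $\sup_{m(E)=t}\int_E|\xi|\,dm\ge\omega_K(t)/(4\pi)$ for $0<t\le1$.*
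2. *The logarithmic dependence on $\kappa(T_1)$ in (2) is optimal.*
3. *Let $\beta:[0,1)\to[1,\infty)$ increase to $\infty$. There are a unitary $T_0$ and a rank one perturbation $T_1$ of it, with spectrum in $\overline{\mathbb D}$ and $(1-|z|)\|(I-zT_1)^{-1}\|\le10\beta(|z|)$, such that $(T_0,T_1)$ has no SSF.*
4. *There are power bounded $T_0,T_1$ with $T_1-T_0\in S_1$ for which (1) fails even if $\xi\,d\zeta$ is allowed to be any complex measure.*

I do not settle whether $T_0$ may be merely polynomially bounded in Theorem A.

The last result was proved in [MNP2, Theorem 9.6] for Fredholm contractions of index zero. The general case was posed there as a question.

**Theorem D.** *For any contractions $T_0,T_1$ with $T_1-T_0\in S_1$ there is a contraction $T$ with $T-T_0\in S_1$ such that $(T_0,T)$ has an SSF $\xi_0$ with $\operatorname{Im}\xi_0\ge0$, and $(T,T_1)$ has an SSF $\xi_1$ with $\operatorname{Im}\xi_1\le0$.*

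To prove Theorem A we invert those singular values of $T_1$ that exceed $1$. This produces a contraction and a bounded perturbation determinant. The analogous device for dissipative operators is classical (see [GK, Ch. IV] and [MN]), but by itself it yields only a measure. The main new step is Lemma 5. Combined with the conformal invariance of the Kreiss condition, it rules out a singular part and controls the oscillation of the density.

We write $\lesssim$ for inequalities up to an absolute constant.

## 2. Trace functionals

For operators $X,Y$ with $Y-X\in S_1$, define a functional on polynomials by
$$\ell_{X,Y}(f')=\operatorname{tr}\big(f(Y)-f(X)\big).$$
A function $\xi$ *represents* a functional $\ell$ if $\ell(g)=\int g\xi\,d\zeta$ for all polynomials $g$. Put
$$\|\ell\|_{[1]}=\sup_{\|g\|_\infty\le1}|\ell(g)|,\qquad \|\ell\|_{[\infty]}=\sup_{\|g\|_1\le1}|\ell(g)|,\qquad \rho_n=\sum_{j>n}s_j(K).$$

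We use the following theorem of Jones ([J]; see also [P]). If $h\in H^1$ and $h=\xi_1-\xi_\infty$ with $\xi_p\in L^p$, then $h=h_1-h_\infty$ with $h_p\in H^p$ and $\|h_p\|_p\lesssim\|\xi_p\|_p$ for $p=1,\infty$. It implies:

**(J)** *If $\|\ell\|_{[\infty]}<\infty$, then a single function $\xi$ represents $\ell$ and satisfies $\|\xi\|_p\lesssim\|\ell\|_{[p]}$ for both $p=1$ and $p=\infty$.*

Indeed, Hahn–Banach gives a bounded representing function $\xi_\infty$ and a representing measure, with the respective norm bounds. By the F. and M. Riesz theorem, the measure is $\xi_1\,d\zeta$ with $\xi_1-\xi_\infty\in H^1$. Take $\xi=\xi_1-h_1=\xi_\infty-h_\infty$.

The next lemma uses a standard discretization from real interpolation.

**Lemma 1.** *Suppose that for each integer $n\ge0$ there is a functional $\ell_n$ with*
$$\|\ell_n\|_{[\infty]}\le\Lambda n,\qquad \|\ell-\ell_n\|_{[1]}\le\Lambda\rho_n.$$
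*Then $\ell$ is represented by a function $\xi$ with $\int_E|\xi|\,dm\lesssim\Lambda\,\omega_K(m(E))$ for all $E$.*

*Proof.* Put $n_0=0$. Let $n_{i+1}$ be the least $n\in\{1,2,4,\dots\}$ with $n>n_i$ and $\rho_n\le\rho_{n_i}/2$. Put $p_i=\lfloor n_{i+1}/2\rfloor$. Either $p_i=n_i$, or $p_i$ is a power of two strictly between $n_i$ and $n_{i+1}$. In both cases $\rho_{n_i}\le2\rho_{p_i}$.

By (J), $\ell_{n_{i+1}}-\ell_{n_i}$ is represented by some $\xi_i$ with
$$\|\xi_i\|_\infty\lesssim\Lambda n_{i+1},\qquad\|\xi_i\|_1\lesssim\Lambda\rho_{n_i}.$$
The series $\xi=\sum\xi_i$ converges in $L^1$. It represents $\ell$ because $\ell_0=0$.

Let $t=m(E)>0$ and $N=\#\{j:s_j(K)>t\}$, so that $\omega_K(t)=Nt+\rho_N$. If $p_i<N$, then $n_{i+1}<2N$. Summing geometric series gives
$$\int_E|\xi|\,dm\lesssim\Lambda\Big(t\sum_{p_i<N}n_{i+1}+\sum_{p_i\ge N}\rho_{n_i}\Big)\le4\Lambda(Nt+\rho_N).\qquad\blacksquare$$

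If $X$ has spectrum in $\overline{\mathbb D}$, set
$$\Delta_{Y/X}(z)=\det\big((I-zY)(I-zX)^{-1}\big),\qquad z\in\mathbb D.$$
This function vanishes exactly where $I-zY$ is not invertible. If it has no zeros, its logarithm with $F(0)=0$ is
$$F(z)=-\sum_{k\ge1}\frac{z^k}{k}\operatorname{tr}(Y^k-X^k).$$
Comparing coefficients gives
$$\ell_{X,Y}(g)=-2\lim_{r\uparrow1}\int\zeta g(\zeta)\operatorname{Re}F(r\bar\zeta)\,dm=-\frac1\pi\lim_{r\uparrow1}\int g(\zeta)\operatorname{Im}F(r\bar\zeta)\,d\zeta. \tag{3}$$

## 3. Two contractions

The following lemma is essentially known; compare [MN].

**Lemma 2.** *If $X,Y$ are contractions with $Y-X\in S_1$, then $\|\ell_{X,Y}\|_{[1]}\le\|Y-X\|_{S_1}$. If $\operatorname{rank}(Y-X)\le n$, the pair has a real SSF bounded by $n$.*

*Proof.* Put $L=Y-X$ and $X_t=X+tL$. Then $\ell_{X,Y}(g)=\int_0^1\operatorname{tr}(g(X_t)L)\,dt$, and von Neumann's inequality gives the first claim.

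For the second, let $\lambda_j(z)$ be the at most $n$ nonzero eigenvalues of $-zL(I-zX)^{-1}$. Since $I-zX_t$ is invertible for $0\le t\le1$, no $\lambda_j(z)$ lies in $(-\infty,-1]$. With principal logarithms,
$$\sum_j\operatorname{Log}(1+\lambda_j(z))=-z\int_0^1\operatorname{tr}\big(L(I-zX_t)^{-1}\big)\,dt .$$
This is a holomorphic logarithm of $\Delta_{Y/X}$ vanishing at $0$, so it equals $F$. Hence $|\operatorname{Im}F|\le\pi n$, and (3) finishes the proof. $\blacksquare$

**Lemma 3.** *Let $T=X+L$, where $X$ is a contraction and $L$ is compact. Define $A=\max(|T|,1)$ by functional calculus, and put $W=TA^{-1}$. Then $W$ is a contraction, $A-I$ is compact, and $s_j(A-I)\le s_j(L)$.*

*Proof.* We have $W^*W=\min(|T|,1)^2\le I$. On a subspace of codimension less than $j$ we have $\|Tx\|\le(1+s_j(L))\|x\|$. Hence the spectral subspace of $|T|$ for $(1+s_j(L),\infty)$ has dimension less than $j$. $\blacksquare$

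**Proposition 4.** *Two contractions with $K=T_1-T_0\in S_1$ have an SSF with $\int_E|\xi|\,dm\lesssim\omega_K(m(E))$.*

*Proof.* Fix $n\ge0$. Write $K=K'+K''$ with $\operatorname{rank}K'\le n$ and $\|K''\|_{S_1}=\rho_n$. Factor
$$T_0+K'=T_1-K''=WA$$
as in Lemma 3. Applying that lemma to each of the two expressions gives $\operatorname{rank}(A-I)\le n$ and $\|A-I\|_{S_1}\le\rho_n$. Therefore
$$\operatorname{rank}(W-T_0)\le2n,\qquad\|T_1-W\|_{S_1}\le2\rho_n .$$
By Lemma 2, the functionals $\ell_n=\ell_{T_0,W}$ satisfy the hypotheses of Lemma 1 with $\Lambda=4\pi$. $\blacksquare$

## 4. A determinant estimate

The *transfer function* of an operator matrix $\mathcal U=\begin{pmatrix}N&B\\C&G\end{pmatrix}:H\oplus\mathcal E\to H\oplus\mathcal E'$ with $\|N\|\le1$ is
$$\Theta(w)=G+wC(I-wN)^{-1}B,\qquad w\in\mathbb D.$$
If $\mathcal U$ is a contraction, so is $\Theta(w)$. Indeed, with $y=(I-wN)^{-1}Be$, the matrix $\mathcal U$ maps $(wy,e)$ to $(y,\Theta(w)e)$.

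Call $\mathcal U$ *admissible* if $\mathcal E'=\mathcal E$, the operators $B,C$ are Hilbert–Schmidt, and $G$ is invertible with $G-I\in S_1$. In that case put
$$N^\times=N-BG^{-1}C.$$
The identity $\det(I+XY)=\det(I+YX)$ gives
$$\det\Theta(w)=\det G\cdot\Delta_{N^\times/N}(w). \tag{4}$$

The point of the next estimate is that it does not depend on $\|G^{-1}\|$.

**Lemma 5.** *Let $\mathcal U$ be an admissible contraction with $\|N^\times\|\le M$, and put $\tau=\operatorname{Re}\operatorname{tr}(I-G)$. Then for $0<r<1$,*
$$\int\log^+|\Delta_{N^\times/N}(r\zeta)|\,dm(\zeta)\lesssim\tau\log(2+M).$$

*Proof.* Write $G=V|G|$ with $V$ unitary, and replace $(C,G)$ by $(V^*C,|G|)$. This preserves the hypotheses and $N^\times$. It does not increase $\tau$, as one sees by computing the trace in an eigenbasis of $|G|$. So assume $0\le G\le I$.

Split $\mathcal E=\mathcal E_1\oplus\mathcal E_2$ into the spectral subspaces of $G$ for $[0,\frac12)$ and $[\frac12,1]$. Let $B_i,C_i,G_i$ be the corresponding blocks. Then
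$$\dim\mathcal E_1\le2\tau,\qquad-\log\det G_2\le2\tau .$$
Let $J:\mathbb C^d\to H$ be an isometry onto $(\ker C_1)^\perp$, so $d\le2\tau$. Put $Q=I-JJ^*$ and $Y=N^\times J$. Since $C_1Q=0$,
$$N^\times=NQ-B_2G_2^{-1}C_2Q+YJ^*,\qquad\|Y\|\le M. \tag{5}$$
We estimate the two factors of $\Delta_{N^\times/N}=\Delta_{NQ/N}\,\Delta_{N^\times/NQ}$.

*First factor.* We have
$$\Delta_{NQ/N}(w)=\det\big(I+wJ^*(I-wN)^{-1}NJ\big)=\det\big(J^*(I-wN)^{-1}J\big).$$
The last matrix has real part at least $\frac12I$, so its determinant has modulus at least $2^{-d}$. Thus $\log|\Delta_{NQ/N}|$ is harmonic, vanishes at $0$, and is at least $-d\log2$. Hence
$$\int\log^+|\Delta_{NQ/N}(r\zeta)|\,dm\le d\log2 .$$

*Second factor.* Put $\widehat C=\begin{pmatrix}C_2Q\\J^*\end{pmatrix}$, and on $\mathcal E_2\oplus\mathbb C^d$ define
$$\Psi(w)=\begin{pmatrix}G_2&0\\0&I\end{pmatrix}+w\,\widehat C(I-wNQ)^{-1}\begin{pmatrix}B_2&-Y\end{pmatrix}.$$
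By (4) and (5), $\det\Psi=\det G_2\cdot\Delta_{N^\times/NQ}$. The matrix
$$\begin{pmatrix}NQ&B_2\\C_2Q&G_2\\J^*&0\end{pmatrix}$$
is a contraction, because the image of $(x,e)$ has squared norm at most $\|Qx\|^2+\|e\|^2+\|J^*x\|^2$. This has two consequences.

First, its transfer function $\Psi(w)|_{\mathcal E_2}$ is a contraction. Let $e_1,\dots,e_d$ be the standard basis of $\mathbb C^d$, and adjoin an orthonormal basis of $\mathcal E_2$. Hadamard's inequality for finite sections gives, in the limit,
$$|\det\Psi(w)|\le\prod_{k=1}^d\|\Psi(w)e_k\|.$$

Second, $\|NQx\|^2+\|\widehat Cx\|^2\le\|x\|^2$, and so $\sum_{i\ge0}\|\widehat C(NQ)^ix\|^2\le\|x\|^2$. Parseval's identity then gives
$$\int\|\Psi(r\zeta)e_k\|^2dm\le1+M^2.$$

By $\log^+x\le\frac12\log(1+x^2)$ and Jensen's inequality,
$$\int\log^+|\Delta_{N^\times/NQ}(r\zeta)|\,dm\le2\tau+\frac d2\log(2+M^2).$$
Add the two estimates and use $d\le2\tau$. $\blacksquare$

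The next lemma is the standard Möbius change of variable for linear systems.

**Lemma 6.** *Let $\mathcal U$ be an admissible contraction, and let $z\in\mathbb D$ be such that $I-zN^\times$ is invertible. Put $\delta=\sqrt{1-|z|^2}$, $R=(I-zN)^{-1}$ and*
$$\mathcal U_z=\begin{pmatrix}N_z&B_z\\C_z&G_z\end{pmatrix}=\begin{pmatrix}(N-\bar z)R&\delta RB\\\delta CR&\Theta(z)\end{pmatrix}.$$
*Then $\mathcal U_z$ is an admissible contraction. Its transfer function is $\Theta\circ\phi_z$, where $\phi_z(w)=\frac{z+w}{1+\bar zw}$, and*
$$N_z^\times=(N^\times-\bar z)(I-zN^\times)^{-1}.$$

*Proof.* By (4), $G_z$ is invertible. Given $(x,e)$, put $y=R(\delta x+zBe)$ and $(y',e')=\mathcal U(y,e)$. Substitution shows that $\mathcal U_z(x,e)=(x',e')$, where
$$\delta x=y-zy',\qquad\delta x'=y'-\bar zy .$$
Hence
$$\|x\|^2-\|x'\|^2=\|y\|^2-\|y'\|^2\ge\|e'\|^2-\|e\|^2,$$
so $\mathcal U_z$ is a contraction. It is clearly admissible.

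If $e$ is chosen so that $e'=0$, then $x'=N_z^\times x$ and $y'=N^\times y$. This gives the formula for $N_z^\times$.

Finally, with $\lambda=\phi_z(w)$ we have $I-wN_z=(1+\bar zw)(I-\lambda N)R$. Therefore
$$wC_z(I-wN_z)^{-1}B_z=(\lambda-z)C(I-\lambda N)^{-1}RB=\Theta(\lambda)-\Theta(z).\qquad\blacksquare$$

## 5. Existence of the SSF and estimate (2)

We need a form of the Bennett–Sharpley decomposition [BS, Ch. 5]. Lengths and distances on $\mathbb T$ are normalized by $m$. For an arc $\mathcal I$, possibly all of $\mathbb T$, let $u_{\mathcal I}$ be the mean of $u$ over $\mathcal I$.

**Lemma 7.** *Let $u\in L^1$ and let $\Omega\ne\mathbb T$ be open. Suppose that $\int_{\mathcal I}|u-u_{\mathcal I}|\,dm\le\lambda|\mathcal I|$ for every closed arc $\mathcal I$ meeting $\Omega^c$. Then there is a function $v$ with $\|v\|_{\rm BMO}\lesssim\lambda$ and $\|u-v\|_1\le4\lambda\,m(\Omega)$.*

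*Proof.* Enlarging an arbitrary arc until it meets $\Omega^c$ gives
$$\int_{\mathcal I}|u-u_{\mathcal I}|\,dm\le2\lambda\big(|\mathcal I|+\operatorname{dist}(\mathcal I,\Omega^c)\big). \tag{6}$$
Bisect each component of $\Omega$, and keep halving towards its endpoints. This partitions $\Omega$ into arcs $\mathcal J$ with $|\mathcal J|=\operatorname{dist}(\mathcal J,\Omega^c)$. The lengths of adjacent arcs differ by a factor of at most $2$. Put $v=u_{\mathcal J}$ on each $\mathcal J$, and $v=u$ off $\Omega$. The $L^1$ bound follows from (6).

Let $\mathcal I$ be an arc. If it meets some $\mathcal J$ with $|\mathcal J|>2|\mathcal I|$, then $\mathcal I\subset\mathcal J\cup\mathcal J'$ for a neighbour $\mathcal J'$. In this case $|u_{\mathcal J}-u_{\mathcal J'}|\lesssim\lambda$, by (6) applied to $\mathcal J\cup\mathcal J'$.

Otherwise, let $\mathcal I'$ be the union of $\mathcal I$ and all the $\mathcal J$ that meet it. Then $|\mathcal I'|\le5|\mathcal I|$ and $\operatorname{dist}(\mathcal I',\Omega^c)\le2|\mathcal I|$, so
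$$\int_{\mathcal I}|v-u_{\mathcal I'}|\,dm\le\int_{\mathcal I'}|u-u_{\mathcal I'}|\,dm\le14\lambda|\mathcal I|.\qquad\blacksquare$$

We now prove the first assertion of Theorem A. Conjugation by $S$ preserves traces and increases $\kappa(T_1)$ and $\omega_K$ by a factor of at most $\gamma$. So assume that $T_0$ is a contraction, and write $\kappa=\kappa(T_1)\ge1$. Let $\mathcal P[\cdot]$ denote the Poisson integral and $p_z$ the Poisson kernel.

**Step 1: reflection.** Write $T_1=WA$ as in Lemma 3. Put
$$a=A^{-1},\qquad D=(I-a^2)^{1/2},\qquad\widetilde T=Wa .$$
Then $\widetilde T$ is a contraction and $\widetilde T-T_0=K-W(A-a)$. Since $s_j(A-a)\le2s_j(K)$, we have $s_{2j-1}(\widetilde T-T_0)\le3s_j(K)$. Hence $\omega_{\widetilde T-T_0}\le6\omega_K$, and Proposition 4 takes care of the pair $(T_0,\widetilde T)$.

It remains to treat $\ell=\ell_{\widetilde T,T_1}$. The matrix
$$\mathcal U=\begin{pmatrix}W&0\\0&I\end{pmatrix}\begin{pmatrix}a&D\\-D&a\end{pmatrix} \tag{7}$$
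is an admissible contraction, with $N=\widetilde T$ and $N^\times=W(a+Da^{-1}D)=T_1$. Let $\Theta$ be its transfer function. By (4),
$$\theta:=\det\Theta=\det a\cdot\Delta_{T_1/\widetilde T}.$$
This function has no zeros in $\mathbb D$, and $|\theta|\le1$. Therefore
$$U:=-\log|\theta|=\mathcal P[u\,dm+d\sigma],$$
where $0\le u\in L^1$ and $\sigma$ is a nonnegative singular measure.

**Step 2: a majorant.** Let $e_j$ be orthonormal eigenvectors of $I-a$ for its nonzero eigenvalues $\varepsilon_1\ge\varepsilon_2\ge\cdots$. By Lemma 3, $\varepsilon_j\le s_j(K)$.

The harmonic function $1-\operatorname{Re}\langle\Theta(z)e_j,e_j\rangle$ takes values in $[0,2]$ and equals $\varepsilon_j$ at $0$. It is therefore $\mathcal P[h_j]$ for a function with
$$0\le h_j\le2,\qquad\|h_j\|_1\le s_j(K).$$
Since $\Theta(z)=I$ on $\ker(I-a)$, we obtain
$$\operatorname{Re}\operatorname{tr}(I-\Theta(z))=\mathcal P[h](z),\qquad h=\sum_jh_j\in L^1 .$$

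**Step 3: the singular part vanishes.** Cauchy's estimate on $|z|=\frac12$ gives $\|T_1\|\le4\kappa$. Hence, for every $z\in\mathbb D$, the operator
$$N_z^\times=(T_1-\bar z)(I-zT_1)^{-1}=-\bar z+(1-|z|^2)T_1(I-zT_1)^{-1}$$
has norm at most $1+8\kappa^2$.

By Lemma 6 and (4), $\Delta_{N_z^\times/N_z}=(\theta\circ\phi_z)/\theta(z)$. Lemma 5, applied to $\mathcal U_z$, gives
$$\int\big(U(z)-U(\phi_z(r\zeta))\big)^+dm(\zeta)\le\Lambda\,\mathcal P[h](z),$$
where $\Lambda\lesssim\log(2\kappa)$ does not depend on $z$ or $r$. The function $U$ has nontangential limit $u$ almost everywhere. Fatou's lemma and a change of variable give
$$\int(U(z)-u)^+p_z\,dm\le\Lambda\,\mathcal P[h](z).$$

On the other hand, $\int(U(z)-u)p_z\,dm=\mathcal P[\sigma](z)$. Thus $\mathcal P[\sigma]\le\Lambda\mathcal P[h]$ on $\mathbb D$, which means $\sigma\le\Lambda h\,dm$. Since $\sigma$ is singular, $\sigma=0$.

Now $U(z)-u$ has mean zero with respect to $p_z\,dm$, so
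$$\int|u-U(z)|\,p_z\,dm\le2\Lambda\,\mathcal P[h](z),\qquad z\in\mathbb D. \tag{8}$$
Moreover, by (3),
$$\ell(g)=2\int\zeta g(\zeta)\,u(\bar\zeta)\,dm(\zeta). \tag{9}$$
This already proves that an SSF exists.

**Step 4: the estimate.** We claim that for each integer $n\ge0$ there is a function $v_n$ with
$$\|v_n\|_{\rm BMO}\lesssim\Lambda n,\qquad\|u-v_n\|_1\lesssim\Lambda\rho_n. \tag{10}$$
Put $h^{(n)}=\sum_{j>n}h_j$. Then $h\le2n+h^{(n)}$ and $\|h^{(n)}\|_1\le\rho_n$. The set
$$\Omega=\Big\{x\in\mathbb T:\sup_{0\le r<1}\mathcal P[h^{(n)}](rx)>n\Big\}$$
is open, and the weak type maximal inequality gives $n\,m(\Omega)\lesssim\rho_n$.

If $n=0$ or $\Omega=\mathbb T$, then $n\lesssim\rho_n$. By (8) at $z=0$, the constant $v_n=U(0)$ satisfies (10).

Otherwise, let $\mathcal I$ be a closed arc containing a point $x\notin\Omega$, and put $z=(1-|\mathcal I|)x$. Then $p_z\gtrsim1/|\mathcal I|$ on $\mathcal I$, and $\mathcal P[h](z)\le3n$. By (8), the hypothesis of Lemma 7 holds with $\lambda\lesssim\Lambda n$. This proves (10).

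Define $\ell_n$ by (9) with $v_n$ in place of $u$. Since $\zeta g(\zeta)$ is analytic with mean zero, Fefferman's $H^1$–BMO inequality gives $\|\ell_n\|_{[\infty]}\lesssim\Lambda n$. Clearly $\|\ell-\ell_n\|_{[1]}\lesssim\Lambda\rho_n$. Apply Lemma 1, and add the SSF for $(T_0,\widetilde T)$ from Step 1. This proves (2). $\blacksquare$

**Proof of Corollary B.** Let $\nu(t)=\#\{j:s_j(K)>t\}$, so that $\omega_K(t)=\int_0^t\nu$. By (2), the decreasing rearrangement of $|\xi|/\Lambda_0$ is weakly majorized by $\nu$ on $(0,1)$. The Hardy–Littlewood–Pólya inequality gives
$$\int\Phi(|\xi|/\Lambda_0)\,dm\le\int_0^\infty\Phi(\nu(t))\,dt=\sum_j\big(\Phi(j)-\Phi(j-1)\big)s_j(K).$$
Take $\Phi(x)=x^p$ and $\Phi(x)=x\log(1+x)$. If $\xi\in L\log L$, Zygmund's theorem gives $q\in H^1$ with $\operatorname{Im}q=\operatorname{Im}\xi$. Then $\xi-q$ is a real SSF, as observed in [MNP1]. $\blacksquare$

## 6. Operator Lipschitz functions

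We now finish the proof of Theorem A. Assume that $T_0$ is a contraction, $T_1$ is polynomially bounded, and $f\in\mathrm{OL}_A$. We use three published results.

- By [AP, Theorems 3.9.1 and 3.9.2], $\frac{f(z)-f(w)}{z-w}=\sum_k\varphi_k(z)\psi_k(w)$, where $\varphi_k,\psi_k$ lie in the disc algebra and both $\sum|\varphi_k|^2$ and $\sum|\psi_k|^2$ are bounded.
- By Bourgain's theorem [B], every bounded linear map $\Upsilon$ from the disc algebra to a Hilbert space is 2-summing. Thus $\sum\|\Upsilon g_k\|^2\lesssim\|\Upsilon\|^2\sup_{\mathbb D}\sum|g_k|^2$.
- The minimal unitary dilation of a completely nonunitary contraction has absolutely continuous spectral measure [SNF, Theorem II.6.4].

Apply Bourgain's theorem to $g\mapsto g(rT_i)x$, and use a unitary dilation for the adjoints. We obtain a constant $b$ such that, for $0<r\le1$ and $i=0,1$,
$$\sum_k\|\varphi_k(rT_i)x\|^2\le b\|x\|^2,\qquad\sum_k\|\psi_k(rT_0)^*x\|^2\le b\|x\|^2 .$$
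For $r<1$ and bounded $X$, the Riesz calculus and dominated convergence give
$$f(rT_i)X-Xf(rT_0)=r\sum_k\varphi_k(rT_i)(T_iX-XT_0)\psi_k(rT_0). \tag{11}$$
A Schmidt expansion and the Cauchy–Schwarz inequality then give
$$\|f(rT_i)X-Xf(rT_0)\|_{S_1}\le b\,\|T_iX-XT_0\|_{S_1}. \tag{12}$$
Since $f(rT_i)\to f(T_i)$ in operator norm, (12) also holds for $r=1$. In particular, $Z_r=f(rT_1)-f(rT_0)$ is of trace class for all $r\le1$.

Formula (1) holds for $f(r\,\cdot)$ when $r<1$, and $f'\in H^\infty$. So it suffices to prove that $\operatorname{tr}Z_r\to\operatorname{tr}Z_1$. Let $P_s$ be the projection onto the singular subspace of the unitary part of $T_0$, and put $P_a=I-P_s$.

*The absolutely continuous part.* For $y\in P_aH$, the dilation gives a finite measure $\mu_y\ll m$ with $\|g(T_0)^*y\|^2\le\int|g|^2d\mu_y$ for all $g$ in the disc algebra. The functions $\sum_k|\psi_k(r\zeta)-\psi_k(\zeta)|^2$ are uniformly bounded, and they tend to $0$ in $L^1(m)$ by Parseval's identity. Hence $(\psi_k(rT_0)^*y)_k\to(\psi_k(T_0)^*y)_k$ in the norm of $\ell^2(H)$. For every $x$, we also have $(\varphi_k(rT_1)x)_k\to(\varphi_k(T_1)x)_k$ weakly in $\ell^2(H)$.

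Write $K=\sum s_j\langle\cdot,y_j\rangle x_j$. By (11), for every bounded $L$,
$$\operatorname{tr}(LZ_rP_a)=r\sum_js_j\sum_k\big\langle L\varphi_k(rT_1)x_j,\ \psi_k(rT_0)^*P_ay_j\big\rangle\longrightarrow\operatorname{tr}(LY),$$
where $Y=\sum_k\varphi_k(T_1)K\psi_k(T_0)P_a\in S_1$. Taking $L$ of rank one shows that $Y=Z_1P_a$. Taking $L=I$ gives $\operatorname{tr}(Z_rP_a)\to\operatorname{tr}(Z_1P_a)$.

*The singular part.* There are finite rank projections $Q_n\to P_s$ strongly with $\|[T_0,Q_n]\|_{S_1}\to0$. This is a known construction, going back to Carey–Pincus and Voiculescu, and we recall it.

Write $T_0|_{P_sH}$ as a direct sum of multiplications by $\zeta$ on spaces $L^2(\mu_i)$ with $\mu_i$ singular. For each $i\le n$, choose finitely many disjoint arcs of total length less than $n^{-2}$ that carry all but $1/n$ of the mass of $\mu_i$. Let $Q_n$ project onto the span of their indicator functions in the respective summands. Each arc contributes at most twice its diameter to $\|[T_0,Q_n]\|_{S_1}$, so this norm is $O(1/n)$. Strong convergence follows by testing on continuous functions.

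Put $X_n=P_s-Q_n$. Applying (12) with $i=0$ and $i=1$ gives
$$\sup_{r\le1}\|Z_rX_n\|_{S_1}\le b\big(\|KX_n\|_{S_1}+2\|[T_0,Q_n]\|_{S_1}\big)\longrightarrow0 .$$
For fixed $n$ we have $Z_rQ_n\to Z_1Q_n$ in $S_1$. Hence $Z_rP_s\to Z_1P_s$ in $S_1$. This completes the proof of Theorem A. $\blacksquare$

## 7. Proof of Theorem C

**Part 1.** Take $T_0=I$ and $T_1=I-\operatorname{diag}(s_j)$. The function $g(z)=t^2/(1+t-z)^2$ satisfies $\|g\|_\infty\le1$ and $\|g\|_1\le t$. Applying (1) to a primitive of $g$ gives
$$\frac{\omega_K(t)}2\le\sum_j\frac{ts_j}{t+s_j}=\Big|\int g\xi\,d\zeta\Big|\le2\pi\sup_{m(E)=t}\int_E|\xi|\,dm .$$

**A rank one model for parts 2 and 3.** Let $\theta$ be holomorphic in $\mathbb D$, with $0<|\theta|<1$ and $\alpha=\theta(0)>0$. Put $\chi=(\alpha-\theta)/(1-\alpha\theta)$. By the Herglotz theorem there is a probability measure $\mu$ on $\mathbb T$ with
$$q(z):=\frac{\chi(z)}{1-\chi(z)}=\int\frac{z\zeta}{1-z\zeta}\,d\mu(\zeta).$$
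On $L^2(\mu)$, let $W$ be multiplication by $\zeta$ and let $\Pi$ be the projection onto the constants. Put
$$a=I-(1-\alpha)\Pi,\qquad T_0=W,\qquad T_1=Wa^{-1},\qquad\widetilde T=Wa .$$
For scalar $t$ we have $\Delta_{W(I+t\Pi)/W}=1-tq$. Hence
$$\alpha\,\Delta_{T_1/\widetilde T}=\frac{\alpha-(1-\alpha)q}{1+(1-\alpha)q}=\frac{\alpha-\chi}{1-\alpha\chi}=\theta .$$
So $T_1$ has spectrum in $\overline{\mathbb D}$, and the transfer function of (7) is $\theta\oplus I$.

By Lemma 6, $(1-|z|^2)(I-zT_1)^{-1}=I+zN_z^\times$ and $\|N_z^\times\|\le1+\|G_z^{-1}\|$. Therefore
$$(1-|z|)\,\|(I-zT_1)^{-1}\|\le2+1/|\theta(z)|. \tag{13}$$

**Part 2.** Take $\theta(z)=e^{L(z-1)}$ with $L>1$. Then $\kappa(T_1)\le2+e^{2L}$ and $\omega_K(1)\le1$. Differentiating $\log\theta$ at $0$ gives $\operatorname{tr}(T_1-\widetilde T)=-L$. Also $\|\widetilde T-T_0\|_{S_1}\le1$. Hence every SSF satisfies $2\pi\|\xi\|_1\ge|\operatorname{tr}K|\ge L-1$.

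**Part 3.** For $k\ge1$, choose $r_k<1$ with $\log\beta(r_k)\ge4^k$. Then choose positive integers $n_k$ with $n_{k+1}\ge4n_k$ and $r_k^{n_k/2}\le4^{-k}$. It follows that
$$r^{n_k/2}\le4^{-k}(1+\log\beta(r))\qquad\text{for all }0\le r<1 .$$

The Riesz product $\sigma=\prod_k(1+\cos n_kt)$ is a singular probability measure [Z, Ch. V, §7]. The Fourier coefficients added by its $k$th factor have total modulus $2^{k-1}$ and lie at frequencies of modulus at least $n_k/2$. Hence
$$\mathcal P[\sigma](z)\le1+\sum_k2^{k-1}|z|^{n_k/2}\le2+\log\beta(|z|).$$

Let $\theta$ be the singular inner function with measure $\sigma$. Then (13) gives the required resolvent bound. By (3),
$$\ell_{\widetilde T,T_1}(g)=2\int\bar\zeta g(\bar\zeta)\,d\sigma(\zeta).$$
By the F. and M. Riesz theorem, no $L^1$ function represents this functional. Since $(T_0,\widetilde T)$ has an SSF by Lemma 2, the pair $(T_0,T_1)$ has none.

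**Part 4.** Let $R$ satisfy $M=\sup_{n\ge0}\|R^n\|<\infty$ without being polynomially bounded. Foguel's operator is an example, by [L]. Choose polynomials $g_k$ with $\|g_k\|_\infty\le1$, numbers $r_k\in(0,1)$, and rank one operators $L_k$ of norm one, such that
$$|\operatorname{tr}(g_k(r_kR)L_k)|>4^k .$$
For small $\varepsilon\ge0$, the operator $r_kR+\varepsilon L_k$ is a contraction in the equivalent norm $\sup_n\|R^nx\|$. Its powers are therefore bounded by $M$. Moreover,
$$\ell_{r_kR,\;r_kR+\varepsilon L_k}(g_k)=\varepsilon\operatorname{tr}(g_k(r_kR)L_k)+O(\varepsilon^2).$$
Take the direct sum of $N$ copies of this pair, with $\varepsilon=2^{-k}/N$ and $N$ large. We obtain operators $X_k,Y_k$ with powers bounded by $M$, such that
$$\|Y_k-X_k\|_{S_1}=2^{-k},\qquad\|\ell_{X_k,Y_k}\|_{[1]}>2^k .$$

For $\eta\in\{0,1\}^{\mathbb N}$, the operators $\bigoplus X_k$ and $\bigoplus\big(X_k+\eta_k(Y_k-X_k)\big)$ are power bounded and have trace class difference. Their trace functional is $\ell^\eta=\sum\eta_k\ell_{X_k,Y_k}$. Since $|\ell_{X_k,Y_k}(z^n)|\le M^22^{-k}$, the value $\ell^\eta(g)$ is continuous in $\eta$ for each polynomial $g$.

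Suppose that $\|\ell^\eta\|_{[1]}<\infty$ for every $\eta$. By Baire's theorem these norms are bounded on some cylinder set. Changing a single coordinate then bounds $\|\ell_{X_k,Y_k}\|_{[1]}$ uniformly for large $k$, a contradiction. So some $\ell^\eta$ is not represented by any measure. $\blacksquare$

## 8. Proof of Theorem D

For contractions $X,Y$, write $X\succ Y$ if $Y-X\in S_1$ and $(X,Y)$ has an SSF with nonnegative imaginary part. This relation is transitive. By [MNP2, Lemmas 9.1 and 9.2], $X\succ\Gamma X$ whenever $\Gamma\in I+S_1$ is either unitary or an invertible positive contraction.

We first extend this to every contraction $\Gamma\in I+S_1$. Such a $\Gamma$ is Fredholm of index zero. Adding a partial isometry from $\ker\Gamma$ onto $\ker\Gamma^*$ gives an invertible contraction $\Gamma'$. Both polar factors of $\Gamma'$ lie in $I+S_1$. Therefore
$$X\succ|\Gamma'|X\succ\Gamma'X\succ\Gamma X,$$
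where the last step is a finite rank perturbation and follows from Lemma 2.

Now define $V_i:H\to H\oplus H$ by
$$V_i=\begin{pmatrix}T_i\\I-T_i^*T_i\end{pmatrix},\qquad i=0,1 .$$
Then $V_1-V_0\in S_1$. Since $\frac34\le x+(1-x)^2\le1$ on $[0,1]$, we have $\frac34I\le V_i^*V_i\le I$. The operator
$$R=I+(V_1-V_0)(V_0^*V_0)^{-1}V_0^*$$
lies in $I+S_1$ and satisfies $RV_0=V_1$.

By Lemma 3, write $R^*=WA$. Then $\Gamma_0=W^*$ and $\Gamma_1=A^{-1}$ are contractions in $I+S_1$, and
$$\Gamma_0V_0=\Gamma_1V_1=:V .$$
Let $\Pi:H\oplus H\to H$ be the first coordinate map, and put $T=\Pi V$. This is a contraction, and $T-T_i=\Pi(\Gamma_i-I)V_i\in S_1$.

On $H\oplus H$ we have $V_i\Pi\succ\Gamma_iV_i\Pi=V\Pi$. The operators $V_i\Pi$ and $V\Pi$ are block lower triangular, with diagonals $(T_i,0)$ and $(T,0)$. Hence $\ell_{V_i\Pi,V\Pi}=\ell_{T_i,T}$, and so $T_0\succ T$ and $T_1\succ T$. Reversing the second pair changes the sign of its SSF. $\blacksquare$

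## References

[AN] V. M. Adamyan, H. Neidhardt, *On the summability of the spectral shift function for pair of contractions and dissipative operators*, J. Operator Theory 24 (1990).

[AP] A. B. Aleksandrov, V. V. Peller, *Operator Lipschitz functions*, Russian Math. Surveys 71 (2016), 605–702.

[B] J. Bourgain, *New Banach space properties of the disc algebra and $H^\infty$*, Acta Math. 152 (1984), 1–48.

[BS] C. Bennett, R. Sharpley, *Interpolation of Operators*, Academic Press, 1988.

[CS] A. Chattopadhyay, K. B. Sinha, *Trace formula for contractions and its representation in $\mathbb D$*, arXiv:2102.06498.

[GK] I. C. Gohberg, M. G. Krein, *Introduction to the Theory of Linear Nonselfadjoint Operators*, AMS, 1969.

[HS] D. Hundertmark, B. Simon, *An optimal $L^p$-bound on the Krein spectral shift function*, J. Anal. Math. 87 (2002), 199–208.

[J] P. W. Jones, *$L^\infty$ estimates for the $\bar\partial$ problem in a half-plane*, Acta Math. 150 (1983), 137–152.

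[L] A. Lebow, *A power-bounded operator that is not polynomially bounded*, Michigan Math. J. 15 (1968), 397–399.

[MN] M. M. Malamud, H. Neidhardt, *Trace formulas for additive and non-additive perturbations*, Adv. Math. 274 (2015), 736–832. See also arXiv:1212.6887.

[MNP1] M. M. Malamud, H. Neidhardt, V. V. Peller, *Analytic operator Lipschitz functions in the disk and a trace formula for functions of contractions*, arXiv:1705.07225.

[MNP2] M. M. Malamud, H. Neidhardt, V. V. Peller, *Absolute continuity of spectral shift*, J. Funct. Anal. 276 (2019); arXiv:1802.10243.

[MNP3] M. M. Malamud, H. Neidhardt, V. V. Peller, *Real spectral shift functions for pairs of contractions and pairs of dissipative operators*, arXiv:2603.25242 (2026).

[P] G. Pisier, *Interpolation between $H^p$ spaces and non-commutative generalizations. I*, Pacific J. Math. 155 (1992), 341–368.

[SNF] B. Sz.-Nagy, C. Foiaş, *Harmonic Analysis of Operators on Hilbert Space*, North-Holland, 1970.

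[Z] A. Zygmund, *Trigonometric Series*, Vol. I, 2nd ed., Cambridge University Press, 1959.
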